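\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[top=0.8in,left=1in,right=1in,bottom=0.8in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\med}{med}

\title{Four disks control the distance from a graph to its injective hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Helly-gap $\alpha(G)$ of a graph $G$ is the least integer $a$ such that any pairwise intersecting disks have a common vertex once their radii are increased by $a$. It equals the largest distance from a vertex of the injective hull $\calH(G)$ to $G$. Let $\alpha_4(G)$ be the same parameter for families of at most four disks. We prove that a possibly infinite graph of bounded degree has finite Helly-gap if and only if $\alpha_4(G)$ is finite. Consequently, coarsely injective groups and Helly groups are both characterized by conditions on four balls. We also show that $\alpha(G)/(\alpha_4(G)+1)$ is bounded on every proper minor-closed class and is $O((\log\log n)^3)$ on all $n$-vertex graphs. Three disks do not suffice, and a factor $\Omega(\log\log n)$ is unavoidable with any fixed number of disks. Finally, the Helly-gap can be approximated within $O(\log\log n)$ in polynomial time and within $2$ in quasi-polynomial time, whereas any factor below $2$ is NP-hard.
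\end{abstract}

\section{Introduction}
The \emph{gap} of a family of disks $D(v_i,r_i)$ in a graph $G$ is the least integer $a\ge0$ for which the disks $D(v_i,r_i+a)$ have a common vertex. The \emph{Helly-gap} $\alpha(G)$ is the supremum of the gaps of all families of pairwise intersecting disks~\cite{DG}. A graph is \emph{Helly} if $\alpha(G)=0$ and \emph{coarse Helly} if $\alpha(G)<\infty$. Every graph embeds isometrically into a smallest Helly graph, its \emph{injective hull} $\calH(G)$~\cite{Isbell,Dress,CCGHO}, and $\alpha(G)$ measures how far a vertex of $\calH(G)$ can be from $G$~\cite{DG,CCGHO}.

The Helly-gap is the error incurred when a problem is solved in $\calH(G)$ and the answer is moved back to $G$. Dragan and Guarnera~\cite{DG} use it in this way for the radius, centers and eccentricities, and they bound it for AT-free graphs and graphs of bounded tree-length. It is at most $2\delta$ in $\delta$-hyperbolic graphs~\cite{CE}. In geometric group theory, finiteness of the gap is a principal source of group actions on injective spaces. It was used for hyperbolic groups~\cite{Lang}, for further Helly groups~\cite{CCGHO}, and for mapping class groups~\cite{HHP}.

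Neither description of $\alpha(G)$ is easy to test. The first ranges over families of arbitrary size. The second involves $\calH(G)$, which Guarnera, Dragan and Leitert~\cite{GDL} showed to be exponentially large for some split, cocomparability and bipartite graphs. Hyperbolicity, in contrast, is a condition on four points. We show that in graphs of bounded degree the coarse Helly property has an equally small test. Let $\alpha_k(G)$ be the supremum of the gaps of families of at most $k$ pairwise intersecting disks. Our main theorem gives
\[
 \alpha(G)<\infty \quad\Longleftrightarrow\quad \alpha_4(G)<\infty
 \qquad\text{for every graph $G$ of bounded degree,}
\]
together with the bounds in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{r|l}
Graph class & Upper bound on $\alpha(G)$\\ \hline
Maximum degree $\Delta$, possibly infinite & $O(\eps\log^3(2\eps\log\Delta))$\\
Disks of VC-dimension $p$ & $O(\eps\,(p+1)^3)$\\
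Planar, or excluding a fixed minor & $O(\eps)$\\
All graphs with $n$ vertices & $O(\eps\,(\log\log n)^3)$
\end{tabular}
\caption{\label{tab}Bounds on the Helly-gap in terms of $\eps=\max\{1,\alpha_4(G)\}$. In the last row, the exponent $3$ cannot be lowered below $1$.}
\end{table}

The closest earlier results concern exact intersections of finitely many balls. Lindenstrauss~\cite{Lin} proved that if any four pairwise intersecting balls of a real Banach space have a common point, then so do any finitely many. Miesch and Pav\'on~\cite{MP} proved that every complete $4$-hyperconvex metric space is $k$-hyperconvex for all finite $k$, answering a question of Aronszajn and Panitchpakdi~\cite{AP}. In graphs the corresponding statement is false: we give examples with $\alpha_4=0$ and $\alpha_k=\Omega(\log k)$. Since a disk can have exponentially many vertices, a bound that grows with the number of disks at this rate does not by itself bound $\alpha(G)$. Our main tool is a theorem showing that the Helly-gap is attained, up to a constant factor, by a very small family.

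We prove that theorem in Section~\ref{sec:hull}. In Section~\ref{sec:four}, we bound $\alpha_k$ in terms of $\alpha_4$. In Section~\ref{sec:main}, we combine the two results and derive the characterizations of coarsely injective groups and Helly groups. Section~\ref{sec:examples} shows that neither the number four nor the degree bound can be dropped. In Section~\ref{sec:alg}, we determine the best factor within which $\alpha(G)$ can be approximated in quasi-polynomial time, assuming NP has no quasi-polynomial algorithms. We also give polynomial-time approximations of $\alpha(G)$ and output-sensitive approximations of $\calH(G)$. As a byproduct, the injective hull of a square-chordal graph is computable in polynomial time, which answers a question from~\cite{GDL}.

\section{Preliminaries}\label{sec:prelim}
Graphs are simple, connected and locally finite. They may be infinite unless we say otherwise. We write $V=V(G)$, $d$ for the distance in $G$, and $D(v,r)=\{x\in V: d(x,v)\le r\}$ for an integer $r\ge0$. Each disk comes with a specified center and radius. Logarithms have base $2$.

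For $D=D(v,r)$, let $D^{+s}=D(v,r+s)$. The \emph{excess} of a vertex $x$ on $D$ is $\ex(x,D)=d(x,v)-r$. A family of disks is \emph{compatible} if $d(u,v)\le r+s$ for any two members $D(u,r)$ and $D(v,s)$. In a graph this means that the disks pairwise intersect. Thus, any $k$ compatible disks admit a vertex of excess at most $\alpha_k$ on each of them. Note that $D(x,\rho)$ and $D^{+s}$ are compatible exactly when $\ex(x,D)\le\rho+s$.

A function $f\colon V\to\mathbb{Z}_{\ge0}$ is \emph{admissible} if $f(u)+f(v)\ge d(u,v)$ for all $u,v$. It is \emph{extremal} if, in addition, every $v$ has a \emph{partner} $v^*$ with $f(v)+f(v^*)=d(v,v^*)$. Lowering the values one at a time shows that below every admissible function there is an extremal one. The vertices of $H:=\calH(G)$ are the extremal functions, with distance $d_H(f,g)=\max_v|f(v)-g(v)|$. A vertex $x$ of $G$ is identified with $d(x,\cdot)$ and is called \emph{real}. We recall some standard facts~\cite{DG,CCGHO}, with their short proofs.

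\begin{proposition}\label{prop:hull}
Let $f$ be extremal.
\begin{enumerate}[(i),noitemsep]
\item If $g$ is admissible and $g\le f+c$, then $f\le g+c$.
\item For every $x\in V$, $\ d_H(f,x)=\max_v\,(d(x,v)-f(v))=f(x)$.
\item $\alpha(G)=\sup_{g\in V(H)}\min_x g(x)$. Moreover, for each integer $E$ with $0\le E\le\alpha(G)$, some extremal function has minimum value exactly $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), $f(v)=d(v,v^*)-f(v^*)\le g(v)+g(v^*)-f(v^*)\le g(v)+c$. For (ii), $d(x,v)-f(v)\le f(x)$ with equality at $v=x^*$, and (i) applies to $g=d(x,\cdot)$.

By (ii), the compatible family $\{D(v,f(v)):v\in V\}$ has gap $\min_x f(x)$. Conversely, if the disks $D(v_i,r_i)$ are compatible, then $\min_i(r_i+d(v_i,\cdot))$ is admissible. For an extremal $g$ below it, the gap of these disks is at most $\min_x g(x)$. This proves the formula in (iii).

Finally, let $f$ have minimum value $f(x)=M\ge1$. The function equal to $M-1$ at $x$ and to $f+1$ elsewhere is admissible. By (i), an extremal function below it has minimum value $M-1$. Repeating this step reaches $E$.
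\end{proof}

Disks $D_1,\dots,D_k$ are \emph{independent in} a set $W\subseteq V$ if, for every $I\subseteq\{1,\dots,k\}$, some vertex of $W$ belongs to exactly those $D_i$ with $i\in I$. This requires $|W|\ge2^k$. A set system \emph{shatters} a set $A$ if every subset of $A$ is the intersection of $A$ with a member of the system. Its \emph{VC-dimension} is the largest size of a shattered set. We use the minimax theorem for finite games and the following results.

\begin{proposition}\label{prop:tools}
\leavevmode
\begin{enumerate}[(i),noitemsep]
\item \textup{\cite{MS}} In a finite, possibly disconnected graph with independence number at most $k$, two vertices drawn independently from any one distribution are equal or adjacent with probability at least $1/k$.
\item \textup{\cite{HW}} Let a set system on a finite probability space have VC-dimension at most $k$, where $k\ge1$. If all its members have measure at least $\theta$, where $0<\theta\le1/2$, then some set of $O\bigl(\frac k\theta\log\frac k\theta\bigr)$ points meets every member.
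\item \textup{\cite{Assouad}} If the system of all disks of $G$ has VC-dimension $p$, then no $2^{p+1}$ disks are independent in $V$.
\end{enumerate}
\end{proposition}

Proposition~\ref{prop:hull} and Sections~\ref{sec:hull} and~\ref{sec:four} use only that $d$ is an integer-valued metric with finite disks. They hold for every such metric, with $\alpha$ and $\alpha_k$ defined through compatible families.

\section{Injective hulls and small families of disks}\label{sec:hull}
Suppose that a vertex $f$ of $H$ is far from $G$. We look for a few disks $D(v,f(v))$ that already have a large gap. The only obstacle will be a large independent family of disks near $f$.

Throughout this section, $a\ge0$ is an integer, $E=13a+4$, and $f$ is an extremal function with minimum value $f(x_0)=E$. The \emph{slack} of two vertices is
\[
 \sigma(u,v)=f(u)+f(v)-d(u,v)\ge0 .
\]
Since $f\ge E$,
\begin{equation}\label{eq:slack}
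 y\in D(v,f(v)+a)\quad\Longrightarrow\quad \sigma(y,v)\ge E-a=12a+4 .
\end{equation}
The pairs in the next lemma span a cube in $H$. Related configurations appear in the study of combinatorial dimension~\cite{Dress,JL}.

\begin{lemma}\label{lem:cube}
Let $\alpha_{k+1}(G)\le a$ and let $L$ be an integer with $0\le L\le6a+2$. Suppose that vertices $u_1,w_1,\dots,u_k,w_k$ satisfy $\sigma(u_i,w_i)<L-2a$ for all $i$, and
\[
 \sigma(u_i,u_j)\ge2L,\qquad \sigma(u_i,w_j)\ge L\qquad\text{for all } i\ne j .
\]
Then some $k$ disks are independent in $D(x_0,20a+6)$.
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,k\}$, consider the $k+1$ disks
\[
 D(u_i,f(u_i)-L)\ \ (i\in I),\qquad D(w_j,f(w_j))\ \ (j\notin I),\qquad D(x_0,E+L).
\]
Their radii are nonnegative because $L\le E$. They are compatible by the assumptions and the admissibility of $f$. Let $y_I$ have excess at most $a$ on each. Then $d(y_I,x_0)\le E+L+a\le20a+6$.

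Put $D_i=D(u_i,f(u_i)-L+a)$. If $i\in I$, then $y_I\in D_i$. If $i\notin I$, then
\[
 d(y_I,u_i)\ge d(u_i,w_i)-f(w_i)-a=f(u_i)-\sigma(u_i,w_i)-a>f(u_i)-L+a ,
\]
so $y_I\notin D_i$. Hence, $D_1,\dots,D_k$ are independent in $D(x_0,20a+6)$.
\end{proof}

We apply the lemma twice. The second application is followed by a minimax and VC-dimension argument of the kind used for domination in tournaments~\cite{ABKKW}.

\begin{theorem}\label{thm:witness}
There is an absolute integer constant $c\ge2$ such that the following holds for all integers $a\ge0$ and $k\ge1$. If no $k$ disks of $G$ are independent in any disk of radius $20a+6$, and $\alpha_{ck^3}(G)\le a$, then $\alpha(G)\le13a+3$.
\end{theorem}
\begin{proof}
Assume that $\alpha(G)\ge13a+4$. By Proposition~\ref{prop:hull}(iii), there are $f$ and $x_0$ as above. For $S\subseteq V$, let
\[
 Y_S=\bigcap_{v\in S}D(v,f(v)+a).
\]
The disks $D(v,f(v))$ are compatible, so $Y_S\ne\emptyset$ whenever $1\le|S|\le ck^3$. We construct a set that contradicts this.

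\emph{Step 1. Removing pairs of small slack.}
Start with $S=\{x_0\}$. While $Y_S$ contains vertices $u,w$ with $\sigma(u,w)\le4a+1$, add $u$ and $w$ to $S$. By~\eqref{eq:slack}, each added vertex has slack at least $12a+4$ with every vertex added in an earlier round. If there were $k$ rounds, the $k$ pairs would satisfy Lemma~\ref{lem:cube} with $L=6a+2$, contrary to the hypothesis. Hence, the process stops with $|S|<2k$. The resulting set $Y:=Y_S$ is finite and nonempty, and
\begin{equation}\label{eq:Y}
 \sigma(x,y)\ge4a+2\qquad\text{for all }x,y\in Y .
\end{equation}

\emph{Step 2. Removing the remaining vertices.}
Fix a partner $x^*$ of each $x\in Y$. For $x,y\in Y$, say that $x$ \emph{excludes} $y$ if $y\notin D(x^*,f(x^*)+a)$. Every $x$ excludes itself, because $d(x,x^*)=f(x)+f(x^*)$ and $f(x)>a$.

We claim that among any $k$ distinct vertices $u_1,\dots,u_k$ of $Y$, one excludes another. Otherwise, \eqref{eq:slack} gives $\sigma(u_i,u_j^*)\ge12a+4$ for $i\ne j$. Also, $\sigma(u_i,u_i^*)=0$. Together with~\eqref{eq:Y}, these are the assumptions of Lemma~\ref{lem:cube} for $w_i=u_i^*$ and $L=2a+1$, again a contradiction.

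Draw $x$ and $y$ independently from an arbitrary distribution on $Y$. By the claim and Proposition~\ref{prop:tools}(i), one of them excludes the other with probability at least $1/k$. By symmetry, $x$ excludes $y$ with probability at least $1/(2k)$. Thus, for every distribution on $Y$, some vertex excludes a set of measure at least $1/(2k)$. By the minimax theorem, there is a distribution on $Y$ in which every set
\[
 K_y=\{x\in Y: x\text{ excludes }y\},\qquad y\in Y,
\]
has measure at least $1/(2k)$.

If the sets $K_y$ shattered $k$ vertices $x_1,\dots,x_k$, then the disks $D(x_i^*,f(x_i^*)+a)$ would be independent in $Y\subseteq D(x_0,E+a)$. Hence, this system has VC-dimension less than $k$. By Proposition~\ref{prop:tools}(ii), a set $T\subseteq Y$ of size $O(k^2\log(2k))$ meets every $K_y$. In other words, every vertex of $Y$ is excluded by a vertex of $T$.

The set $S'=S\cup\{x^*:x\in T\}$ therefore has $Y_{S'}=\emptyset$. For a suitable absolute constant $c$, we have $|S'|\le ck^3$, a contradiction.
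\end{proof}

\begin{corollary}\label{cor:witness}
If no $k$ disks of $G$ are independent in $V$, then $\alpha(G)\le13\,\alpha_{ck^3}(G)+3$.
\end{corollary}

\section{From four disks to $k$ disks}\label{sec:four}
In this section, $\alpha_4(G)$ is finite and $\eps=\max\{1,\alpha_4(G)\}$. We first pass from four disks to five. We adapt a walk of Miesch and Pav\'on~\cite{MP}, which alternates between two sets while approaching a ball. Here the steps lengthen along the walk in order to absorb the additive errors.

\begin{lemma}\label{lem:walk}
Let $D_1,\dots,D_5$ be compatible disks and let $q\ge1$ be an integer. If some $y\in D_1\cap\dots\cap D_4$ has $\ex(y,D_5)\le q^2\eps$, then some vertex has excess at most $2(q+1)\eps$ on all five disks.
\end{lemma}
\begin{proof}
Let $P_j=\{D_1,D_2\}$ for odd $j$ and $P_j=\{D_3,D_4\}$ for even $j$. We construct $y_0,\dots,y_q$ such that
\begin{enumerate}[(a),noitemsep]
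\item $\ex(y_j,D)\le\eps$ for $D\in P_j$;
\item $\ex(y_j,D)\le2(j+1)\eps$ for $D\in P_{j+1}$;
\item $\ex(y_j,D_5)\le(q^2-j^2+1)\eps$.
\end{enumerate}
Take $y_0=y$. For $1\le j\le q$, consider the two disks of $P_j$, the disk $D_5^{+(q^2-j^2)\eps}$, and the disk $D(y_{j-1},2j\eps)$. They are compatible by (b) and (c) for $j-1$, since $q^2-(j-1)^2+1=(q^2-j^2)+2j$. Let $y_j$ have excess at most $\eps$ on these four disks. Then (a) and (c) hold, and $d(y_j,y_{j-1})\le(2j+1)\eps$. As $P_{j+1}=P_{j-1}$, property (b) follows from (a) for $j-1$. The vertex $y_q$ is as required.
\end{proof}

\begin{lemma}\label{lem:five}
$\alpha_5(G)\le230\eps$.
\end{lemma}
\begin{proof}
Let $D_1,\dots,D_5$ be compatible with gap $M>0$, and let $z_0$ have excess at most $M$ on each. Let $q$ be the least positive integer with $q^2\eps\ge2M$, and put $\eta=2(q+1)\eps$.

Suppose that $5\eta<M$. For $i=1,\dots,5$, we find a vertex $z_i$ with excess at most $i\eta$ on $D_1,\dots,D_i$ and at most $M+i\eta$ on the other disks. Given $z_{i-1}$, enlarge $D_j$ by $(i-1)\eta$ for $j<i$ and by $M+(i-1)\eta$ for $j>i$. These four disks contain $z_{i-1}$, and $\ex(z_{i-1},D_i)\le M+4\eta\le q^2\eps$. Lemma~\ref{lem:walk}, with $D_i$ as the fifth disk, gives $z_i$. Now $z_5$ has excess at most $5\eta<M$ on all five disks, a contradiction.

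Hence, $M\le10(q+1)\eps$. By the choice of $q$, we have $(q-1)^2\eps<2M\le20(q+1)\eps$. Therefore, $q\le22$ and $M\le230\eps$.
\end{proof}

The next lemma roughly squares the number of disks at the cost of a constant factor.

\begin{lemma}\label{lem:square}
For every integer $t\ge1$, $\ \alpha_{t(t+2)}(G)\le8\,\alpha_{2t+1}(G)+1$.
\end{lemma}
\begin{proof}
We may assume that $b=\alpha_{2t+1}(G)$ is finite. Let $\calF$ be a compatible family of at most $t(t+2)$ disks, with gap $M$. Let $x$ have excess at most $M$ on all its members, and put $r=\lfloor M/2\rfloor$. Split $\calF$ into $\calF_1,\dots,\calF_{t+2}$, each of size at most $t$. Each choice below involves at most $2t+1$ disks.

For every unordered pair $i\ne j$, the disk $D(x,r)$ and the disks $D^{+(M-r)}$, $D\in\calF_i\cup\calF_j$, are compatible. So there is a vertex $z_{ij}=z_{ji}$ with
\[
 d(z_{ij},x)\le r+b,\qquad \ex(z_{ij},D)\le M-r+b\quad(D\in\calF_i\cup\calF_j).
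\]
Now fix $i$. The disks $D(z_{ij},r+b)$, $j\ne i$, all contain $x$. They are compatible with the disks $D^{+(M-2r)}$, $D\in\calF_i$, because $M-r+b=(r+b)+(M-2r)$. So there is a vertex $z_i$ with
\[
 d(z_i,z_{ij})\le r+2b\quad(j\ne i),\qquad \ex(z_i,D)\le M-2r+b\quad(D\in\calF_i).
\]
Finally, the disks $D(z_i,r+2b)$ and $D(z_j,r+2b)$ share $z_{ij}$. So some vertex $z$ has $d(z,z_i)\le r+3b$ for all $i$. Its excess on every member of $\calF$ is at most $M-r+4b$. Since $\calF$ has gap $M$, we obtain $r\le4b$, and thus $M\le8b+1$.
\end{proof}

\begin{proposition}\label{prop:k}
For every $k\ge2$, $\ \alpha_k(G)\le2^{14}\,\eps\log^3k$.
\end{proposition}
\begin{proof}
Let $k_i=2^{2^i+2}-1$ for $i\ge0$. If $k_i=2t+1$, then $k_{i+1}=t(t+2)$. Also, $k_0=7$, and Lemma~\ref{lem:square} with $t=2$ gives $\alpha_7\le\alpha_8\le8\alpha_5+1$. By Lemmas~\ref{lem:five} and~\ref{lem:square},
\[
 \alpha_{k_i}+1\le8^{i+1}(\alpha_5+1)\le231\cdot8^{i+1}\eps .
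\]
Choose $i$ with $\log k\le2^i\le2\log k$. Then $k\le k_i$, and $\alpha_k\le231\cdot64\,\eps\log^3k$.
\end{proof}

\section{Graphs of bounded degree and other classes}\label{sec:main}
We now combine the two preceding sections to prove the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $\alpha_4(G)<\infty$, and let $\eps=\max\{1,\alpha_4(G)\}$. The following bounds hold with absolute constants.
\begin{enumerate}[(i),noitemsep]
\item If all degrees in $G$ are at most $\Delta$, where $\Delta\ge2$, then $\alpha(G)=O(\eps\log^3(2\eps\log\Delta))$.
\item If the disks of $G$ have VC-dimension $p$, then $\alpha(G)=O(\eps\,(p+1)^3)$.
\item If $G$ has $n\ge4$ vertices, then $\alpha(G)=O(\eps\,(\log\log n)^3)$.
\end{enumerate}
In particular, a graph of bounded degree is coarse Helly if and only if $\alpha_4(G)<\infty$.
\end{theorem}
\begin{proof}
For (i), we use only that every disk of radius $r$ has fewer than $\Delta^{r+1}$ vertices. Let $K\ge2$ be a constant to be chosen, and put
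\[
 \lambda=\log(2\eps\log\Delta)\ge1,\qquad a=\lceil K\eps\lambda^3\rceil,\qquad k=\lceil(20a+7)\log\Delta\rceil .
\]
A disk of radius $20a+6$ has fewer than $2^k$ vertices, so no $k$ disks are independent in it. Moreover, $k\le28a\log\Delta\le28K\lambda^32^\lambda$, and hence $\log k\le\log(28K)+4\lambda$. By Proposition~\ref{prop:k},
\[
 \alpha_{ck^3}(G)\le2^{14}\bigl(\log c+3\log(28K)+12\bigr)^3\,\eps\lambda^3 .
\]
For a sufficiently large absolute constant $K$, the right-hand side is at most $a$. Theorem~\ref{thm:witness} then gives $\alpha(G)\le13a+3$.

For (ii), take $k=2^{p+1}$, and for (iii), take $k=\lfloor\log n\rfloor+1$. No $k$ disks are independent in $V$, by Proposition~\ref{prop:tools}(iii) in the first case and because $n<2^k$ in the second. Corollary~\ref{cor:witness} and Proposition~\ref{prop:k} give both bounds.
\end{proof}

The disks of a finite $K_h$-minor-free graph have VC-dimension at most $h-1$~\cite{CEV,BT}. The VC-dimension is also bounded on every class of bounded rank-width~\cite{BT}.

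\begin{corollary}
On every class of finite graphs that excludes a fixed minor or has bounded rank-width, $\alpha(G)=O(\alpha_4(G)+1)$.
\end{corollary}

We turn to groups. A metric space $X$ is \emph{coarsely injective} if there is a $\delta\ge0$ such that, whenever closed balls $B(x_i,r_i)$ satisfy $d(x_i,x_j)\le r_i+r_j$, the balls $B(x_i,r_i+\delta)$ have a common point. Equivalently, the metric injective hull of $X$ is within bounded distance of $X$~\cite{CCGHO,HHP}. We say that $X$ has the \emph{coarse four-ball property} if such a $\delta$ exists for families of at most four balls. An isometric action of a group $\Gamma$ is \emph{proper} if $\{g\in\Gamma:d(o,go)\le r\}$ is finite for all $o$ and $r$. It is \emph{cobounded} if all of $X$ is within bounded distance of an orbit.

\begin{corollary}\label{cor:groups}
Let a group $\Gamma$ act properly and coboundedly on a metric space $X$ with the coarse four-ball property. Then $X$ is coarsely injective. In particular, $\Gamma$ acts properly and coboundedly on an injective metric space.
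\end{corollary}
\begin{proof}
Let $\delta$ be the four-ball constant, and let every point of $X$ be within distance $R$ of a point of an orbit $O$. Equip $O$ with the integer-valued metric $\lceil d\rceil$. Then $\alpha_4(O)\le\eps:=\lceil\delta+R\rceil+1$. Since the action on $O$ is proper and transitive, there is a $\Delta\ge2$ such that every disk of radius $2\eps+1$ in $O$ has at most $\Delta$ points.

Let $r\ge\eps+1$ and $y\in D(x,r)$. The disks $D(x,r-\eps-1)$ and $D(y,\eps+1)$ are compatible, so $y$ is within distance $2\eps+1$ of a point of $D(x,r-1)$. By induction, $|D(x,r)|\le\Delta^r$ for all $r\ge0$. The proof of Theorem~\ref{thm:main}(i) therefore applies to $O$ and gives $\alpha(O)<\infty$.

Consider any balls $B(x_i,r_i)$ of $X$ with $d(x_i,x_j)\le r_i+r_j$. Choose $o_i\in O$ within distance $R$ of $x_i$. The disks $D(o_i,\lceil r_i+R\rceil)$ of $O$ are compatible. A point of excess at most $\alpha(O)$ on all of them lies in every ball $B(x_i,r_i+2R+1+\alpha(O))$. Thus, $X$ is coarsely injective. The action extends to the metric injective hull of $X$~\cite{Lang}, where it remains proper and cobounded.
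\end{proof}

A group is \emph{Helly} if it acts geometrically, that is, properly and cocompactly, on a Helly graph. Let $I(w,v)$ be the set of vertices on shortest $(w,v)$-paths. A graph has \emph{$\beta$-stable intervals} if $I(w,v)$ and $I(w,v')$ are at Hausdorff distance at most $\beta$ whenever $v$ and $v'$ are adjacent. A group acting geometrically on a coarse Helly graph with $\beta$-stable intervals is Helly~\cite[Theorem~1.2]{CCGHO}.

\begin{corollary}\label{cor:hellygroups}
A group is Helly if and only if it acts geometrically on a graph in which any four pairwise intersecting disks have a common vertex.
\end{corollary}
\begin{proof}
Necessity is clear. Conversely, such a graph has bounded degree, so it is coarse Helly by Theorem~\ref{thm:main}. It remains to check that its intervals are $1$-stable. Let $v,v'$ be adjacent, let $x\in I(w,v)\setminus\{w\}$, and put $s=d(x,v)$. Then $d(w,v')-s\ge d(w,x)-1\ge0$. Hence, the disks $D(w,d(w,v')-s)$, $D(v',s)$ and $D(x,1)$ are compatible. A common vertex of these disks belongs to $I(w,v')$ and is within distance $1$ of $x$.
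\end{proof}

\section{Graphs with large Helly-gap}\label{sec:examples}
Four cannot be replaced by three in Theorem~\ref{thm:main}. The cubic grid $\mathbb{Z}^3$ has degree $6$. It is a median graph, so $\alpha_3=0$~\cite{BM}. The four vertices $(0,0,0)$, $(2r,2r,0)$, $(2r,0,2r)$, $(0,2r,2r)$ are pairwise at distance $4r$, while their distances from any vertex sum to at least $12r$. The disks of radius $2r$ around them thus have gap at least $r$, and $\alpha(\mathbb{Z}^3)=\infty$.

We next show that, on arbitrary graphs, no fixed number of disks suffices. For integers $t\ge3$ and $h\ge1$, let $k=t^{2h}$. For $x\in\mathbb{Z}_{\ge0}^k$, put
\[
 \Phi(x)=\sum_{i\,:\,x_i>0}t^{x_i}.
\]
The graph $G_{t,h}$ has vertex set $\{x:\Phi(x)\le k\}$. Two vertices $x,y$ are adjacent when $\|x-y\|_\infty=1$.

\begin{theorem}\label{thm:lower}
Let $n=|V(G_{t,h})|$. Then $\alpha_t(G_{t,h})=0$, while
\[
 \alpha(G_{t,h})\ge\alpha_k(G_{t,h})\ge h\ge\frac{\log\log n-1}{2\log t}.
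\]
\end{theorem}
\begin{proof}
Let $x^1,\dots,x^t$ be vertices and let $r_1,\dots,r_t\ge0$ be integers with $\|x^j-x^l\|_\infty\le r_j+r_l$. We claim that some vertex $x$ has $\|x-x^j\|_\infty\le r_j$ for all $j$. If some $r_j=0$, take $x=x^j$. Otherwise, put
\[
 x_i=\max\{0,\ x^1_i-r_1,\ \dots,\ x^t_i-r_t\}.
\]
Then $x_i^j-r_j\le x_i\le x_i^j+r_j$, and $\Phi(x)\le\sum_j t^{-r_j}\Phi(x^j)\le k$. This proves the claim.

Apply the claim to two distinct vertices $y,z$ with radii $1$ and $\|y-z\|_\infty-1$, repeating one of them as needed. By induction, $d(y,z)=\|y-z\|_\infty$. The claim now says that $\alpha_t(G_{t,h})=0$.

Let $e_1,\dots,e_k$ be the unit vectors. The points $2he_i$ are vertices, and the disks $D(2he_i,h)$ are compatible. A vertex of excess less than $h$ on all of them would have all coordinates positive, which forces $\Phi\ge kt>k$. Hence, $\alpha_k(G_{t,h})\ge h$. Finally, every vertex has coordinate sum at most $k$. So $n\le\binom{2k}{k}\le4^k$, and $\log\log n\le1+2h\log t$.
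\end{proof}

\section{Computing the Helly-gap}\label{sec:alg}
In this section, $G$ has $n\ge4$ vertices. For odd $t$ and admissible functions $g_1,\dots,g_t$, let $\med(g_1,\dots,g_t)$ be their pointwise median $g$. It is admissible: for any $u,v$, some index $i$ satisfies both $g_i(u)\le g(u)$ and $g_i(v)\le g(v)$, because two majorities intersect.

Let $\mu_t(G)$ be the largest gap of a family $\{D(v,g(v)):v\in V\}$, where $g$ is the median of $t$ real vertices, with repetitions allowed. Then $\mu_t(G)\le\alpha(G)$, and $\mu_t(G)$ is computable in $O(tn^{t+2})$ time. The equivalence of $\mu_3(G)=0$ with the Helly property is the criterion of Berge and Duchet~\cite{BD}, applied to disks. We obtain approximate versions of it from the majority arguments used in boosting~\cite{Schapire,Freund}.

\subsection{A $2$-approximation in quasi-polynomial time}
Fix $f\in V(H)$. We say that $y\in V(H)$ \emph{serves} $v\in V$ \emph{at level} $s$ if $y(v)\le f(v)+s$, and \emph{misses} $v$ otherwise. If $y$ serves all of $V$ at level $s$, then $d_H(y,f)\le s$ by Proposition~\ref{prop:hull}(i).

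\begin{lemma}\label{lem:minimax}
Let $Y\subseteq V(H)$ with $|Y|\le N$, where $N\ge2$, and let $k=4\lceil\log N\rceil$. Suppose that every set of at most $k$ real vertices is served at level $s$ by a single member of $Y$. Then there is a distribution on $Y$ that misses each $v\in V$ at level $s$ with probability at most $1/6$.
\end{lemma}
\begin{proof}
Otherwise, the minimax theorem gives a distribution on $V$ in which each $y\in Y$ misses a set of measure greater than $1/6$. Draw $k$ vertices independently from it. The probability that some $y\in Y$ serves all of them is at most $N(5/6)^k<1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
Let $k=4\lceil\log n\rceil$. Then $\alpha(G)\le\alpha_k(G)+\mu_{k+1}(G)\le2\alpha(G)$. In particular, $\alpha(G)$ can be approximated within a factor $2$ in $n^{O(\log n)}$ time.
\end{theorem}
\begin{proof}
The second inequality is clear. For the first, fix $f\in V(H)$ and apply Lemma~\ref{lem:minimax} with $Y=V$, $N=n$ and $s=\alpha_k(G)$. Draw $t=k+1$ vertices independently from the resulting distribution. A given $v$ is missed by a majority of them with probability at most
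\[
 2^t\left(\tfrac16\cdot\tfrac56\right)^{t/2}=(5/9)^{t/2}<1/n .
\]
Hence, the median $g$ of some $t$ real vertices satisfies $g\le f+\alpha_k(G)$. Some real vertex $x$ has $d(x,\cdot)\le g+\mu_t(G)$, so $d_H(x,f)\le\alpha_k(G)+\mu_t(G)$. The inequality follows from Proposition~\ref{prop:hull}. Both terms can be computed by exhaustive search, since only radii below $n$ matter.
\end{proof}

\subsection{Approximating the gap and the hull in polynomial time}
Medians of three functions suffice if we allow $O(\log\log n)$ rounds.

\begin{lemma}\label{lem:closed}
Let $Y\subseteq V(H)$, $\mu\ge0$ and $N=\max\{n,|Y|\}$. Suppose that
\begin{enumerate}[(i),noitemsep]
\item every real vertex is within distance $\mu$ of $Y$;
\item for all $y_1,y_2,y_3\in Y$, some $y\in Y$ satisfies $y\le\med(y_1,y_2,y_3)+\mu$.
\end{enumerate}
Then every vertex of $H$ is within distance $O(\mu\log\log N)$ of $Y$.
\end{lemma}
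\begin{proof}
Fix $f\in V(H)$. If two of $y_1,y_2,y_3$ serve $v$ at level $s$, then the vertex $y$ from (ii) serves $v$ at level $s+\mu$.

Let $P(k,s)$ be the statement that every set of at most $k$ real vertices is served at level $s$ by a single member of $Y$. Any two disks $D(u,f(u))$ and $D(v,f(v))$ share a real vertex, so (i) gives $P(2,\mu)$. A set of at most $\lfloor3k/2\rfloor$ vertices splits into three parts of sizes at most $\lfloor k/2\rfloor$, $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Serving the union of each two parts and applying (ii) shows that $P(k,s)$ implies $P(\lfloor3k/2\rfloor,s+\mu)$. Since $\lfloor3k/2\rfloor\ge4k/3$ for $k\ge2$, we obtain $P(4\lceil\log N\rceil,s)$ for some $s=O(\mu\log\log N)$.

By Lemma~\ref{lem:minimax}, a distribution on $Y$ misses each $v$ at level $s$ with probability at most $p=1/6$. Apply (ii) to three independent samples. The result misses each $v$ at level $s+\mu$ with probability at most $3p^2$. After $j$ such rounds, this probability is at most $2^{-2^j}/3$, at level $s+j\mu$. For $j=\lceil\log\log N\rceil$ it is less than $1/n$. Hence, some $y\in Y$ serves all of $V$ at level $s+j\mu$.
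\end{proof}

Taking $Y=V$ and $\mu=\mu_3(G)$ gives the following result.

\begin{theorem}\label{thm:poly}
$\mu_3(G)\le\alpha(G)\le O(\mu_3(G)\log\log n)$. Thus, $\alpha(G)$ can be approximated within a factor $O(\log\log n)$ in $O(n^5)$ time.
\end{theorem}

The lemma also approximates the hull itself. For an integer $\rho\ge0$, let $N_\rho$ be the least number of disks of radius $\rho$ that cover $\calH(G)$. If $\rho\ge\alpha(G)$, then $N_\rho\le n$, however large $\calH(G)$ is.

\begin{theorem}\label{thm:net}
Given $G$ and $\rho$, one can compute, in time polynomial in $n+N_\rho$, a set $Y$ of at most $N_\rho$ vertices of $\calH(G)$ such that every vertex of $\calH(G)$ is within distance $O(\rho\log\log(n+N_\rho))$ of $Y$. For $\rho=0$, this lists all vertices of $\calH(G)$.
\end{theorem}
\begin{proof}
Start with a maximal set $Y$ of real vertices at pairwise distances greater than $2\rho$. For each triple in $Y$, compute an extremal function $g$ below its median, and add $g$ to $Y$ if $d_H(g,Y)>2\rho$. Continue until all triples, including the new ones, have been processed. A disk of radius $\rho$ contains at most one member of $Y$, so $|Y|\le N_\rho$ throughout. At the end, $Y$ satisfies Lemma~\ref{lem:closed} with $\mu=2\rho$.
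\end{proof}

A graph $G$ is \emph{square-chordal} if $G^2$ is chordal.

\begin{corollary}
If $G$ is square-chordal, then $\calH(G)$ has at most $n^2$ vertices and is computable in polynomial time.
\end{corollary}
\begin{proof}
The intersection graph of the disks of a square-chordal graph is chordal~\cite{BDXY}. Repeating a disk adds a true twin and preserves chordality. Hence, the intersection graph of the $n^2$ disks $D(v,r)$, $0\le r<n$, has at most $n^2$ maximal cliques. For an extremal $f$, the disks with $r\ge f(v)$ form a clique that determines $f$. This clique is maximal, because $D(v,r)$ is disjoint from $D(v^*,f(v^*))$ when $r<f(v)$. So $N_0\le n^2$, and Theorem~\ref{thm:net} applies.
\end{proof}

\subsection{Hardness}
Let $\varphi$ be a CNF formula with at least one clause and no empty clause. We replace $\varphi$ by three copies of itself on disjoint sets of variables, and construct a graph $G_\varphi$ as follows.

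For each literal $k$, create a vertex $v_k$. For every two literals $k,\ell$ of different variables, add a path $v_k,\,p_{k\ell},\,m_{k\ell},\,p_{\ell k},\,v_\ell$ with three new inner vertices, where $m_{k\ell}=m_{\ell k}$. For each clause $C$, create a vertex $x_C$, and let these vertices form a clique. Finally, join $x_C$ to $m_{k\ell}$ whenever $k,\ell\notin C$.

Because there are three copies, every $m_{k\ell}$ is adjacent to some clause vertex. Also, for each $k\notin C$, the vertex $x_C$ is adjacent to some $m_{k\ell}$. This gives the following distance properties:
\begin{enumerate}[(a),noitemsep]
\item every vertex is within distance $4$ of $x_C$, and the vertices at distance $4$ are exactly the $v_k$ with $k\in C$;
\item for $k\ne\ell$, the disks $D(v_k,2)$ and $D(v_\ell,2)$ are disjoint if and only if $k$ and $\ell$ are complementary;
\item a vertex that is not a clause vertex lies in at most two of the disks $D(v_k,3)$.
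\end{enumerate}

\begin{theorem}\label{thm:hard}
Deciding whether $\alpha(G)\ge2$ is NP-complete. Consequently, it is NP-hard to approximate $\alpha(G)$ within any factor smaller than $2$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:hull}(iii), $\alpha(G)\ge2$ if and only if some extremal function $f$ has all values at least $2$. So the problem is in NP.

Suppose that $\varphi$ has a satisfying assignment. By (b), the disks $D(v_k,2)$ of the true literals pairwise intersect, and there are at least three of them. By (a), no clause vertex lies in all the corresponding disks $D(v_k,3)$. By (c), no other vertex does. Hence, $\alpha(G_\varphi)\ge2$.

Conversely, let $f$ be extremal with all values at least $2$. For a clause $C$, we have $d(x_C,x_C^*)=f(x_C)+f(x_C^*)\ge4$. By (a), $x_C^*=v_k$ for some $k\in C$, and $f(v_k)=2$. Thus, the set $\{k:f(v_k)=2\}$ meets every clause. By (b) and the admissibility of $f$, it contains no complementary pair. Hence, $\varphi$ is satisfiable.

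An approximation within a factor smaller than $2$ distinguishes $\alpha(G)\le1$ from $\alpha(G)\ge2$, which proves the last assertion.
\end{proof}

\section{Conclusion}
Families of four disks decide whether a graph of bounded degree is at bounded distance from its injective hull, and they characterize coarsely injective groups and Helly groups. On $n$-vertex graphs, the largest value of $\alpha(G)/(\alpha_4(G)+1)$ is $O((\log\log n)^3)$, and it is $\Omega(\log\log n)$ for infinitely many $n$. The best approximation factor for the Helly-gap in quasi-polynomial time is $2$, unless all of NP has quasi-polynomial algorithms.

Some quantitative questions remain. What is the right exponent of $\log\log n$, between $1$ and $3$? For a fixed maximum degree, is $\alpha(G)=O(\alpha_4(G)+1)$? Can the Helly-gap be approximated within a constant factor in polynomial time?

\begin{thebibliography}{99}
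\small
\bibitem{ABKKW} N.~Alon, G.~Brightwell, H.~A. Kierstead, A.~V. Kostochka, and P.~Winkler. Dominating sets in $k$-majority tournaments. \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{AP} N.~Aronszajn and P.~Panitchpakdi. Extension of uniformly continuous transformations and hyperconvex metric spaces. \emph{Pacific J. Math.} 6 (1956).
\bibitem{Assouad} P.~Assouad. Densit\'e et dimension. \emph{Ann. Inst. Fourier} 33 (1983).
\bibitem{BM} H.-J. Bandelt and H.~M. Mulder. Pseudo-modular graphs. \emph{Discrete Math.} 62 (1986).
\bibitem{BD} C.~Berge and P.~Duchet. A generalization of Gilmore's theorem. In \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975.
\bibitem{BT} N.~Bousquet and S.~Thomass\'e. VC-dimension and Erd\H{o}s--P\'osa property. \emph{Discrete Math.} 338 (2015).
\bibitem{BDXY} A.~Brandst\"adt, F.~F. Dragan, Y.~Xiang, and C.~Yan. Generalized powers of graphs and their algorithmic use. In \emph{SWAT 2006}.
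\bibitem{CCGHO} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai, and D.~Osajda. Helly groups. \emph{Geom. Topol.} 29 (2025). arXiv:2002.06895.
\bibitem{CE} V.~Chepoi and B.~Estellon. Packing and covering $\delta$-hyperbolic spaces by balls. In \emph{APPROX-RANDOM 2007}.
\bibitem{CEV} V.~Chepoi, B.~Estellon, and Y.~Vax\`es. Covering planar graphs with a fixed number of balls. \emph{Discrete Comput. Geom.} 37 (2007).
\bibitem{DG} F.~F. Dragan and H.~M. Guarnera. Helly-gap of a graph and vertex eccentricities. \emph{Theoret. Comput. Sci.} 867 (2021). arXiv:2005.01921.
\bibitem{Dress} A.~W.~M. Dress. Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups. \emph{Adv. Math.} 53 (1984).
\bibitem{Freund} Y.~Freund. Boosting a weak learning algorithm by majority. \emph{Inform. and Comput.} 121 (1995).
\bibitem{GDL} H.~M. Guarnera, F.~F. Dragan, and A.~Leitert. Injective hulls of various graph classes. arXiv:2007.14377.
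\bibitem{HHP} T.~Haettel, N.~Hoda, and H.~Petyt. Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity. \emph{Geom. Topol.} 27 (2023). arXiv:2009.14053.
\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2 (1987).
\bibitem{Isbell} J.~R. Isbell. Six theorems about injective metric spaces. \emph{Comment. Math. Helv.} 39 (1964).
\bibitem{JL} M.~J{\o}rgensen and U.~Lang. A combinatorial higher-rank hyperbolicity condition. arXiv:2206.08153.
\bibitem{Lang} U.~Lang. Injective hulls of certain discrete metric spaces and groups. \emph{J. Topol. Anal.} 5 (2013).
\bibitem{Lin} J.~Lindenstrauss. Extension of compact operators. \emph{Mem. Amer. Math. Soc.} 48 (1964).
\bibitem{MP} B.~Miesch and M.~Pav\'on. Ball intersection properties in metric spaces. arXiv:1610.03307.
\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965).
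\bibitem{Schapire} R.~E. Schapire. The strength of weak learnability. \emph{Machine Learning} 5 (1990).
\end{thebibliography}

\end{document}
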